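# Short proofs of the evaluation and decomposition theorems for quantum toroidal $\mathfrak{gl}_n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give simpler proofs of the two principal theorems of Feigin, Jimbo and Mukhin's paper on evaluation modules: the existence of Miki's evaluation homomorphism, and the decomposition of evaluation Wakimoto modules into products of Fock modules. Both proofs rest on two elementary lemmas. An operator of positive weight that commutes with $f\in U_q\mathfrak{sl}_2$ vanishes on finite-dimensional modules. In the commutator of a fused string of currents with an opposite current, only the two ends contribute.

## 1. Previous work and what is new

**The evaluation map** (Theorem A below, [FJM, Theorem 4.1]) is due to Miki [M1]. The proof in [FJM] imports five families of relations for fused currents from [FJMM] and adds six more. It then checks the defining relations one by one, omitting some Serre relations, including those for $n=2$. Bezerra and Mukhin follow the same strategy for superalgebras [BM1], and recast it through a braid group action [BM2].

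**The decomposition** (Theorem B below, [FJM, Theorem 5.3]) has a proof sketched in the appendix of [FJM], under an extra genericity assumption on $q$. That proof uses:

- a triangular decomposition of the toroidal algebra and a commutant theorem, both obtained from the limit $q\to1$;
- the Miki automorphism in every rank, with projections of nested commutators;
- the action of the horizontal Drinfeld currents in the Gelfand–Zeitlin basis;
- a separate theorem on highest weights of evaluation modules;
- earlier results on Fock modules in rank $n$.

These are the simplest proofs I know of.

**What is new** is the proofs. For Theorem A, we show that the Cartan and $[E,F]$ relations force all the Serre and quadratic relations, except for one quadratic relation when $n=2$, which takes one line. Nothing about fused currents is imported.

For Theorem B, none of the five items above is used. An $\mathfrak{sl}_2$ computation shows how the highest weight changes when one entry of a pattern is raised, and homogeneity then determines it. The extra assumption on $q$ is not needed.

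No lemma of [FJM] is used. The standard facts we cite are labelled (F1)–(F4), and Theorem A needs only (F1).

The idea that integrability forces Serre relations is known [KMPY, Appendix B], as is their reduction to zero modes [Na]. Lemma 2(c) is the Feigin–Odesskii wheel condition. The use of long strings in §5 was suggested by their role in [Ne] and by Jimbo's intertwining equation for $L$-operators. Such strings also appear in [FJM2].

## 2. Definitions and statements

### The algebras

As in [FJM], let $q_1=d/q$, $q_2=q^2$, $q_3=1/(dq)$. Assume that $q_1^aq_2^bq_3^c=1$ with rational exponents only if $a=b=c$. Indices lie in $\mathbb Z/n$. The $\varepsilon_i$ are orthonormal, $\alpha_i=\varepsilon_{i-1}-\varepsilon_i$, and $\Lambda_i=\varepsilon_0+\dots+\varepsilon_{i-1}$. Put
$$\zeta(t)=q^{-1}\frac{1-q_2t}{1-t},\qquad \phi_{ij}(t)=\frac{\zeta(q_1t)^{\delta_{j,i+1}}\,\zeta(q_3t)^{\delta_{j,i-1}}}{\big(\zeta(t)\zeta(t/q_2)\big)^{\delta_{ij}}},$$
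$$g_{ij}(z,w)=(z-q_1w)^{\delta_{j,i+1}}(z-q_2w)^{\delta_{ij}}(z-q_3w)^{\delta_{j,i-1}},$$
$$a_{ij}(r)=\frac{[r]}r\big((q^r+q^{-r})\delta_{ij}-d^r\delta_{j,i+1}-d^{-r}\delta_{j,i-1}\big),\qquad \eta_r=\frac{C^r-C^{-r}}{q-q^{-1}}.$$
Then $\phi_{ij}(w/z)=c_{ij}\,g_{ji}(w,z)/g_{ij}(z,w)$ for constants with $c_{ij}c_{ji}=1$ and $c_{ii}=-1$.

The algebra $\mathcal E_n=\mathcal E_n(q_1,q_2,q_3)$ of level $C$ is generated by $q^h$ ($h\in\bigoplus\mathbb Z\varepsilon_i$), by $H_{i,r}$ ($r\ne0$), and by the modes of $E_i(z)=\sum E_{i,k}z^{-k}$ and $F_i(z)=\sum F_{i,k}z^{-k}$. It is graded by the mode number. Write $e_i=E_{i,0}$, $f_i=F_{i,0}$, $K_i=q^{\alpha_i}$ and
$$K_i^\pm(z)=K_i^{\pm1}\exp\Big(\pm(q-q^{-1})\sum_{r>0}H_{i,\pm r}z^{\mp r}\Big).$$
The relations are as follows.

**(R1)** $E_j,F_j,H_{j,r}$ have weights $\alpha_j,-\alpha_j,0$. Also $[H_{i,r},H_{j,s}]=\delta_{r+s,0}\,a_{ij}(r)\eta_r$, and
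$$[H_{i,r},E_j(z)]=a_{ij}(r)C^{-(r+|r|)/2}z^rE_j(z),\qquad [H_{i,r},F_j(z)]=-a_{ij}(r)C^{-(r-|r|)/2}z^rF_j(z).$$

**(R2)** $\ [E_i(z),F_j(w)]=\dfrac{\delta_{ij}}{q-q^{-1}}\big(\delta(Cw/z)K_i^+(w)-\delta(Cz/w)K_i^-(z)\big)$.

**(R3)** $\ g_{ij}(z,w)E_i(z)E_j(w)=c_{ij}\,g_{ji}(w,z)E_j(w)E_i(z)$. The $F$'s satisfy the same relation with the products reversed.

**(R4)** For adjacent $i\ne j$ and $k=1-(\alpha_i,\alpha_j)$,
$$\operatorname{Sym}_{z_1,\dots,z_k}\sum_{s=0}^k(-1)^s\begin{bmatrix}k\\ s\end{bmatrix}E_i(z_1)\cdots E_i(z_s)E_j(w)E_i(z_{s+1})\cdots E_i(z_k)=0,$$
and likewise for $F$. For $n=1$ there is instead a cubic relation, which we do not use directly.

Exponentiating (R1) gives:

**(K)** The $E$-relation in (R3) holds with $E_i(z)$ replaced by $K_i^+(z/C)$ or by $K_i^-(z)$.

From now on $n\ge2$ and $C=q_3^{n/2}$. (The case $n=1$ is the usual vertex operator form of the Fock module.) Omitting $E_0(z),F_0(z)$ and the relations involving them defines $U=U'_q\widehat{\mathfrak{gl}}_n$ at level $C$. There is an evident map $v:U\to\mathcal E_n$. The completion of $U$ is
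$$\widetilde U=\bigoplus_k\varprojlim_N\,U_k/(UU_{>N})_k .$$
Let $U^0=U_q\mathfrak{gl}_n\subset U$.

The assignment $E_{i,k}\leftrightarrow F_{i,-k}$, $H_{i,r}\mapsto H_{i,-r}$, $q^h\mapsto q^{-h}$ defines an anti-isomorphism $\omega$ onto the algebra with $q,d,C$ inverted. It extends to completions.

### Fusion

Consider
$$\Pi=\prod_{a<b}g_{i_ai_b}(z_a,z_b)\cdot E_{i_1}(z_1)\cdots E_{i_k}(z_k).$$
By (R3), reordering the currents changes $\Pi$ by a nonzero constant, and $\Pi$ is antisymmetric in variables carrying the same index. Any current can be placed last, so each homogeneous component of $\Pi$ is a Laurent polynomial modulo the left ideal generated by degrees $>N$. We may therefore treat products of currents as rational functions.

Specialize the $z_a$ to multiples of one variable. Draw an *arrow* $a\to b$ if $g_{i_ai_b}(z_a,z_b)=0$. In that case $z_a=pz_b$ for some $p\in\{q_1,q_2,q_3\}$. The *fused product* $\{E_{i_1}(z_1)\cdots E_{i_k}(z_k)\}$ is obtained by multiplying by $1-pz_b/z_a$ for each arrow with $a<b$ and then specializing. Fused products of $F$'s are defined through $\omega$. We write $\operatorname{res}_{y=y_0}X=\lim_{y\to y_0}(1-y/y_0)X$.

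### The evaluation map

With $x_i=q_3^iz/C$, put
$$\mathsf E(z)=\{E_{n-1}(x_{n-1})\cdots E_1(x_1)\},\qquad \mathsf F(z)=\{F_1(x_1)\cdots F_{n-1}(x_{n-1})\}.$$
Let $\mathsf K^\pm(z)=\prod_{i=1}^{n-1}K_i^\pm(x_i)$, with Heisenberg modes $\mathsf H_r=\sum_{i=1}^{n-1}(C/q_3^i)^rH_{i,r}$. Define $A_\pm(z)=\sum_{r>0}A_{\pm r}z^{\mp r}$, and similarly $B_\pm(z)$, by
$$\begin{aligned}\eta_rA_{-r}&=C^{-r}H_{0,-r}+\mathsf H_{-r},&\quad \eta_rA_r&=-H_{0,r}-C^r\mathsf H_r,\\ \eta_rB_{-r}&=-H_{0,-r}-C^{-r}\mathsf H_{-r},& \eta_rB_r&=C^rH_{0,r}+\mathsf H_r.\end{aligned}\tag{1}$$
Let $\mathcal K=q^{\Lambda_{n-1}-\Lambda_1}$.

**Theorem A.** *For $u\in\mathbb C^\times$ there is a homomorphism $\mathrm{ev}_u:\mathcal E_n\to\widetilde U$ with $\mathrm{ev}_u\circ v=\mathrm{id}$ and*
$$E_0(z)\mapsto u^{-1}e^{A_-(z)}\mathsf F(z)e^{A_+(z)}\mathcal K,\qquad F_0(z)\mapsto u\,e^{B_-(z)}\mathsf E(z)e^{B_+(z)}\mathcal K^{-1}.$$

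We use the following form of the PBW theorem.

**(F1)** [Be], [Ja]. Let $\mathfrak b\subset U$ be generated by the $q^h$ and the nonnegative modes. Multiplication gives $U\cong\mathfrak n^-\otimes\mathfrak b$ and $\mathfrak b\cong\mathfrak n^+\otimes U^0$, where $\mathfrak n^\pm$ are graded subspaces with Hilbert series $\prod_{r>0}(1-t^{\pm r})^{-n^2}$. Finite-dimensional type 1 modules separate the elements of $U^0$.

### The decomposition

The next three facts describe the objects in Theorem B.

**(F2)** *Gelfand–Zeitlin formulas* [Ji]. A pattern $\lambda$ has rows $(\lambda_{0,j},\dots,\lambda_{j,j})$ for $0\le j<n$. A finite-dimensional irreducible type 1 $U^0$-module has a basis $|\lambda\rangle$ indexed by the integer patterns with given top row and $\lambda_{l,j}\ge\lambda_{l,j-1}\ge\lambda_{l+1,j}$. Row $j$ records the highest weight under $U_q\mathfrak{gl}_{j+1}$.

The operators $e_i$ and $f_i$ raise and lower one entry of row $i-1$. Their coefficients are rational in the $q^{\lambda_{l,j}}$ and are nonzero whenever both patterns interlace. For generic complex $\lambda^0$, the same formulas define a module $\mathrm{GZ}_{\lambda^0}$, with basis indexed by all integer shifts of $\lambda^0$ that fix the top row. *Generic* means that $(q^{\lambda^0_{l,j}})$ avoids a countable union of hypersurfaces.

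The *Wakimoto module* is $\widehat{\mathrm{GZ}}_{\lambda^0}(u)=U\otimes_{\mathfrak b}\mathrm{GZ}_{\lambda^0}$. Here positive modes kill $\mathrm{GZ}_{\lambda^0}$, and $\mathcal E_n$ acts through $\mathrm{ev}_u$.

For $0\le m<n$ put $q_{3,m}=C^2q_2^m$ and $q_{1,m}=1/(q_2q_{3,m})$. Define
$$R_m(z)=\zeta(q_{1,0})^{-\delta_{m0}}\big\{E_0(z)\,E_{n-1}(q_3^{-1}z)\cdots E_{m+1}(q_3^{m+1-n}z)\,E_1(q_1^{-1}z)\cdots E_m(q_1^{-m}z)\big\},$$
$$\mathsf E_m(z)=(-q)^{m-n}(q_{3,m}^{-1}-1)\,R_m(C^2z).\tag{2}$$

**(F3)** *Fusion subalgebras* [FJMM, §3]. Fusing two adjacent nodes of $\mathcal E_n$ gives currents satisfying the relations of $\mathcal E_{n-1}$ with modified parameters. Iteration gives commuting algebras $\mathcal E_{1,m}=\mathcal E_1(q_{1,m},q_2,q_{3,m})$ of level $C$. Each is generated by $\mathsf E_m$ and a multiple $\mathsf F_m$ of the reversed fused product of $F$'s.

One step earlier it gives, for $1\le m<n$, an algebra $\mathcal E_2^{(m)}=\mathcal E_2(p_1,q_2,p_3)$ with $p_1^2=q_{1,m}$ and $p_3^2=q_{3,m-1}$. Its node 1 is node $m$ of $\mathcal E_n$ with rescaled argument. Its current $E_0$ is $R_m$ with the factor $E_m$ omitted.

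**(F4)** *The algebra $\mathcal E_1$* [M2], [FFJMM], [BFM]. Drop the node index and put $a=a_{00}(1)$. There is a second set of generators $E^\perp_k,F^\perp_k,H^\perp_r$, of degrees $1,-1,0$ respectively. They satisfy the same relations with $C$ replaced by $1$ and $K_0$ by $C$. We normalize them as in [FJM]:
$$H_1^\perp=-aF_0,\quad H_{-1}^\perp=-E_0,\quad E_0^\perp=-C^{-1}H_1,\quad F_0^\perp=-a^{-1}CH_{-1}.$$
A vector has *highest weight* $\Psi(z)$ if $E^\perp(z)$ kills it and $K^{\pm,\perp}(z)$ act on it by the two expansions of $\Psi$.

The Fock module $\mathcal F_i(x)$ has highest weight $q_i^{1/2}(1-q_i^{-1}x/z)/(1-x/z)$ and character $\prod_{r>0}(1-t^{-r})^{-1}$. Highest weights multiply in tensor products. Generic tensor products of Fock modules are irreducible: their partition basis has simple spectrum, and boxes are added and removed with nonzero coefficients.

**Theorem B.** *For generic $\lambda^0$, as a module over $\mathcal A=\mathcal E_{1,0}\otimes\dots\otimes\mathcal E_{1,n-1}$,*
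$$\widehat{\mathrm{GZ}}_{\lambda^0}(u)=\bigoplus_\lambda\mathcal A|\lambda\rangle,\qquad \mathcal A|\lambda\rangle\cong W(\lambda):=W_0(\lambda)\boxtimes\dots\boxtimes W_{n-1}(\lambda),$$
*where $\tilde u=(-1)^nq^{\,n-1-\sum_l\lambda_{l,n-1}}\,u$ and*
$$W_m(\lambda)=\bigotimes_{l=0}^m\mathcal F_3\big(q_2^{\lambda_{l,m}-l+m}q_3^n\tilde u\big)\otimes\bigotimes_{l=0}^{m-1}\mathcal F_1\big(q_2^{\lambda_{l,m-1}-l-1}\tilde u\big).$$

*Normalization.* Replacing $(\mathsf E_m,\mathsf F_m)$ by $(c\mathsf E_m,c^{-1}\mathsf F_m)$ leaves $\mathcal E_{1,m}$ unchanged and divides all parameters of $W_m$ by $c$. The prefactor in (2) is the one printed in [FJM] when $m=n-1$. For smaller $m$ we have adjusted it by a constant so that their value of $\tilde u$ holds exactly.

## 3. Two lemmas

A *test module* is a graded type 1 $U$-module whose degrees are bounded above and whose graded components are finite-dimensional.

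Test modules separate the elements of $\widetilde U$. Indeed, (F1) gives
$$(U/UU_{>N})\otimes_{U^0}V=\mathfrak n^-\otimes\mathfrak n^+_{\le N}\otimes V.$$
This is a test module when $V$ is finite-dimensional. An element that kills $1\otimes V$ for all such $V$ is zero modulo $UU_{>N}$. So it suffices to check identities on test modules.

**Lemma 1.** *Let $X$ be a linear map between finite-dimensional type 1 $U_q\mathfrak{sl}_2$-modules, with $KXK^{-1}=q^kX$ and $[X,f]=0$. If $k>0$, then $X=0$. If $k=0$, then $X$ is a homomorphism.*

*Proof.* The source is generated under $f$ by highest weight vectors $v$. If $v$ has weight $l\ge0$, then $f^{l+1}Xv=0$, and $Xv$ has weight $l+k$. Since $f^{l+k}$ is injective on that weight space, $Xv=0$ when $k>0$. When $k=0$, the same equation gives $eXv=0$. ∎

A *$p$-string* is a fused product $S=\{E_{i_1}(z_1)\cdots E_{i_k}(z_k)\}$ with $z_a=p^{1-a}z$, where either $p=q_1$ and $i_{a+1}=i_a+1$, or $p=q_3$ and $i_{a+1}=i_a-1$. Its only arrows are $1\to2\to\dots\to k$. Write ${}'S$ and $S'$ for $S$ without its first and last factor, respectively. The empty string is $1$. Put
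$$\rho_k=\frac1{q^{-1}-q}\prod_{b=2}^k\phi_{i_1i_b}(p^{1-b})\neq0,$$
where the singular factor $\zeta(1)$ is read as $q^{-1}-q$. In particular, $\rho_k=1$ for $2\le k<n$.

**Lemma 2.** *Parts (a) and (b) hold in $U$ and in every toroidal algebra, including $\mathcal E_1$.*

*(a) If every factor $E_j$ has both an incoming and an outgoing arrow, then the specialized $\Pi$ and the fused product commute with $F_j(w)$.*

*(b) For a string $S$ of length $k$,*
$$[S,F_j(w)]=\rho_k\Big(\delta_{j,i_k}\,\delta(Cz_k/w)\,K_j^-(z_k)\,S'-\delta_{j,i_1}\,\delta(Cw/z_1)\;{}'S\,K_j^+(w)\Big).$$

*(c) In $\widetilde U$, the product $\Pi$ vanishes if three factors with indices $j,j,j\pm1$ form an oriented triangle.*

*Proof.* By (R2), commuting $\Pi$ with $F_j(w)$ replaces one factor $E_j(z_a)$ by a delta function times $K_j^+(z_a/C)$ or $K_j^-(z_a)$. Use (K) to move $K^+$ to the far right and $K^-$ to the far left. Up to constants and delta functions, the two terms are
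$$\prod_{b\ne a}g_{i_bi_a}(z_b,z_a)\cdot\Pi_{\hat a}K_j^+,\qquad \prod_{b\ne a}g_{i_ai_b}(z_a,z_b)\cdot K_j^-\Pi_{\hat a},$$
where $\Pi_{\hat a}$ is formed from the other currents. The first vanishes if an arrow enters $a$, and the second if an arrow leaves $a$. This proves (a).

In a string, only the $K^+$ term of the first factor and the $K^-$ term of the last survive. Moving either across the string produces $\prod_{b\ge2}\phi_{i_1i_b}(p^{1-b})$. Its pole is cancelled by the fusion factor, and $(1-t)\zeta(t)\to q^{-1}-q$ as $t\to1$. This proves (b).

For (c), the product $\Pi$ of the three factors alone commutes with $f_j$ by (a), and its $K_j$-weight is $3$. It vanishes by Lemma 1. Any larger $\Pi$ contains it as a factor after reordering. ∎

## 4. Proof of Theorem A

Denote the proposed images by $E_0(z)$ and $F_0(z)$. The symmetry $\omega$ interchanges them and inverts $u$, so it is enough to prove one relation from each symmetric pair.

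**Step 1: (R1).** The weights are correct. Let $r>0$. By (1), the contribution of $\mathsf H_{-r}$ to $[H_{i,r},e^{B_-(z)}]$ cancels that of $[H_{i,r},\mathsf E(z)]$. The contribution of $H_{0,-r}$ leaves $-a_{i0}(r)z^rF_0(z)$. In the same way, $[H_{i,-r},F_0(z)]=-a_{i0}(-r)C^rz^{-r}F_0(z)$. Thus (R1), and hence (K), holds for all indices.

We record the exchange factors needed below. For a combination $X$ of the $H_{i,\pm r}$, write $[X,E_j(w)]=\chi_j(X)w^{\pm r}E_j(w)$. For $F_j$ the coefficient is $-C^r\chi_j(X)$. Since $dq_3=q^{-1}$, the sums coming from (1) leave only boundary terms. With $\kappa_r=(q^r-q^{-r})/r$,
$$\begin{aligned}\chi_j(A_r)&=\kappa_r(q^r\delta_{j0}-d^r\delta_{j1}),& \chi_j(B_r)&=\kappa_rC^{-r}(q^{-r}\delta_{j0}-d^{-r}\delta_{j,n-1}),\\ \chi_j(A_{-r})&=\kappa_r(d^r\delta_{j,n-1}-q^r\delta_{j0}),& \chi_j(B_{-r})&=\kappa_rC^{-r}(d^{-r}\delta_{j1}-q^{-r}\delta_{j0}).\end{aligned}\tag{3}$$
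These exponentiate by $\exp(-\sum_r\kappa_rq^rt^r)=q\zeta(t)$. Put
$$a^-=e^{A_-}q^{\Lambda_{n-1}},\quad a^+=e^{A_+}q^{-\Lambda_1},\quad b^-=e^{B_-}q^{\Lambda_1},\quad b^+=e^{B_+}q^{-\Lambda_{n-1}}.$$
Then $E_0=qu^{-1}a^-\mathsf Fa^+$ and $F_0=q^{-1}u\,b^-\mathsf Eb^+$. The only nontrivial exchanges with $E_1,\dots,E_{n-1}$ are
$$\begin{aligned}a^+(z)E_1(w)&=\zeta(q_1w/z)E_1(w)a^+(z),& E_{n-1}(w)a^-(z)&=\zeta(q_1z/w)a^-(z)E_{n-1}(w),\\ E_1(w)b^-(z)&=\zeta(x_1/w)b^-(z)E_1(w),& b^+(z)E_{n-1}(w)&=\zeta(w/x_{n-1})E_{n-1}(w)b^+(z).\end{aligned}\tag{4}$$

**Step 2: $[E_j(w),F_0(z)]=0$ for $j\ne0$.** Let $t=x_j/w$. Moving $E_j(w)$ past the factors of $\mathsf E$ with indices $j+1,\ j,\ j-1$ gives
$$\zeta(t/q_2),\qquad \big(\zeta(t)\zeta(t/q_2)\big)^{-1},\qquad \zeta(t).$$
When $j=1$, the missing third factor is supplied by $b^-$. When $j=n-1$, the missing first factor is supplied by $b^+$, since $\zeta(1/t)^{-1}=\zeta(t/q_2)$. The product is $1$, so both orders expand the same rational function. It remains to show that this function has no pole in $\mathbb C^\times$.

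By (4), its only possible poles are simple and lie at:

- $w=x_j$;
- $w=x_j/q_2$, if $j<n-1$;
- $w=q_2x_j$, if $j>1$.

The numerator $\Pi$ vanishes at the first point by antisymmetry. It vanishes at the others by Lemma 2(c), applied to the triangles $w\to x_{j+1}\to x_j\to w$ and $w\to x_j\to x_{j-1}\to w$.

**Step 3: $[E_0,F_0]$.** Consider
$$\prod_{i=1}^{n-2}\Big(1-\frac{y_{i+1}}{q_3y_i}\Big)\cdot\mathsf E(z)F_1(y_1)\cdots F_{n-1}(y_{n-1}).$$
By Lemma 2(b), after multiplication by $(y_1-Cx_1)(Cy_{n-1}-x_{n-1})$ the current $\mathsf E$ commutes with all the $F$'s. So these two factors are the only denominators.

Take the residue at $y_1=Cx_1$, and then set $y_2=Cx_2$, $y_3=Cx_3$, and so on. By Lemma 2(b), each step removes the last factor of the string and produces $K_i^-(x_i)$. The final step also produces $-1/(q-q^{-1})$.

Starting instead at $y_{n-1}=x_{n-1}/C$ removes first factors and produces the $K_i^+(y_i)$. Each minus sign in Lemma 2(b) is cancelled by the next fusion factor, which has the form $1-y_0/y$ instead of $1-y/y_0$. The final step produces $1/(q-q^{-1})$.

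The difference of the two expansions of a rational function with simple poles is the sum of its residues times delta functions. Hence
$$[\mathsf E(z),\mathsf F(w)]=\frac{\delta(Cw/z)\mathsf K^+(w)-\delta(Cz/w)\mathsf K^-(z)}{q-q^{-1}}.\tag{5}$$

By (3), moving $e^{A_+(z)}$ past $F_0(w)$ gives $q\zeta(Cw/z)$, and moving $\mathsf F(z)$ past $e^{B_-(w)}$ gives its inverse. Likewise, moving $\mathsf E(w)$ past $e^{A_-(z)}$ gives $q\zeta(z/(q_2Cw))$, and moving $e^{B_+(w)}$ past $E_0(z)$ gives its inverse. Therefore
$$[E_0(z),F_0(w)]=e^{A_-(z)+B_-(w)}\,[\mathsf F(z),\mathsf E(w)]\,e^{A_+(z)+B_+(w)}.$$
By (1), at $z=Cw$ the two exponentials are $K_0\mathsf K^-(w)^{-1}$ and $K_0^{-1}K_0^+(w)$. At $w=Cz$ they are $K_0K_0^-(z)$ and $K_0^{-1}\mathsf K^+(z)^{-1}$. Inserting (5) completes (R2).

**Step 4: the remaining relations.** Every triple $e_i,f_i,K_i$, including $i=0$, now gives an action of $U_q\mathfrak{sl}_2$ on each graded component of a test module.

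Let $X$ be the difference of the two sides of (R3). Commuting $X$ with $f_i$ replaces a current $E_i$ by a combination of $K_i^\pm$, so $[X,f_i]=0$ by (K). The $K_i$-weight of $X$ is $2+(\alpha_i,\alpha_j)$. This is positive unless $n=2$ and $i\ne j$, so Lemma 1 gives $X=0$. In the exceptional case $C=q_3$, and (4) and (R2) give
$$X=u^{-1}(z-Cw)(z-w/C)\,a^-(z)[F_1(z),E_1(w)]a^+(z)=0.$$

The constant term of (R4) is the usual Serre element in $e_i,e_j$. It commutes with $f_i$, by the standard identity that uses only the $U_q\mathfrak{sl}_2$ relations, the weight of $e_j$, and $[e_j,f_i]=0$ [Ja, Ch. 4]. Its $K_i$-weight is $2-(\alpha_i,\alpha_j)>0$, so it vanishes by Lemma 1.

Finally, the circulant matrix $(a_{ij}(r))$ is invertible, since its eigenvalues are $\frac{[r]}rq^r(1-\xi q_1^r)(1-\xi^{-1}q_3^r)$ with $\xi^n=1$. Commutators with suitable Heisenberg elements therefore multiply the Serre series by $\sum_a z_a^r$ or by $w^r$, for any $r\ne0$. These generate all Laurent polynomials symmetric in the $z_a$. Thus the product of the series with any such polynomial has zero constant term. The series is symmetric, so it is zero. ∎

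## 5. Proof of Theorem B

In §§5.1–5.3, let $M=U\otimes_{\mathfrak b}V$, where $V=M_0$ is finite-dimensional, irreducible and of type 1. For a highest weight of $\mathcal E_1$, write its expansion at $0$ as
$$\Psi(t)=C^{-1}\exp\sum_{r>0}\pi_rt^r/r.$$
A Fock factor $\mathcal F_i(x)$ contributes $(1-q_i^r)x^{-r}$ to $\pi_r$.

Call $S/(\rho_1\cdots\rho_k)$ the *normalized string*. Normalized strings satisfy Lemma 2(b) without the factor $\rho_k$.

### 5.1. Strings determine the highest weight

**Lemma 3.** *Let $\mathcal E_1$ be one of the $\mathcal E_{1,m}$, and let $v\in M_0$ be an eigenvector of all its $H_r^\perp$. Let $p$ be its first or third parameter and $\gamma=p^{-1}-1$. Let $G_N$ be the eigenvalue on $v$ of the zero mode of the normalized $p$-string $S_N(z)$ of length $N$. Then $v$ has a rational highest weight, and*
$$\Psi(t)=C^{-1}\frac{G(t)}{G(t/p)},\qquad G(t)=\sum_{N\ge0}G_N\,(t/\gamma)^N.$$

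*Proof.* The degree $0$ part of $\mathcal E_1v$ is $\mathbb Cv$, and its degree $-1$ part is spanned by the $F_k^\perp v$. Let $D$ be the zero mode $F_0$ minus its eigenvalue on $v$. By (F4), $DF_k^\perp v=F_{k+1}^\perp v$. So $D$ is invertible on this finite-dimensional space, and the $F_k^\perp v$ satisfy a linear recurrence. Applying $E_0^\perp$ to the recurrence shows that the eigenvalues of $K^{\pm,\perp}(z)$ expand one rational function $\Psi$.

Write $S_N(z)v=G_Nv+zw_N+\cdots$. Lemma 2(b) gives
$$[S_N(z),F_0]=K^-(p^{1-N}z)S_{N-1}(z)-S_{N-1}(z/p)K^+(z/C).$$
Apply this to $v$ and take the coefficient of $z$:
$$Dw_N=\gamma w_{N-1}+(q-q^{-1})p^{1-N}G_{N-1}H_{-1}v.$$
Since $w_0=0$, the solution is
$$\sum_Nw_N(t/\gamma)^N=\frac{q-q^{-1}}\gamma\,G(t/p)\sum_{k\ge1}t^kD^{-k}H_{-1}v.$$
Now apply $H_1$. By (R1), $H_1w_N=aC^{-1}\gamma^{-1}(p^{-N}-1)G_Nv$. By (F4), $H_1D^{-k}H_{-1}v=a[E_0^\perp,F_{-k}^\perp]v$. Hence
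$$C^{-1}\big(G(t/p)-G(t)\big)=-G(t/p)\big(\Psi(t)-C^{-1}\big).\qquad∎$$

### 5.2. Raising one entry

Take one of the algebras $\mathcal E_2^{(m)}$, with nodes labelled $0,1$, and let $p\in\{p_1,p_3\}$. The string $\{E_0(z)E_1(z/p)\}$ is proportional to the generating $E$-current of $\mathcal E_1=\mathcal E_{1,m}$ or $\mathcal E_{1,m-1}$, respectively. In both cases $p^2$ is a parameter of $\mathcal E_1$.

**Lemma 4.** *Suppose $V$ has a weight basis consisting of highest weight vectors for this $\mathcal E_1$. If the matrix entry $(e_1)_{\mu\lambda}$ is nonzero, there is a number $x$ such that*
$$\pi_r(\mu)-\pi_r(\lambda)=(1-p^{2r})(q_2^{-r}-1)\,x^r\qquad\text{for all }r\ge1.$$

*Proof.* Let $\mathbf A_N,\mathbf B_N,\mathbf C_N,\mathbf D_N$ be the zero modes on $V$ of the normalized $p$-strings with index words $(01)^N$, $1(01)^N$, $(01)^{N-1}0$, $(10)^N$. Put $\mathbf C_0=0$. Write $e,f,K$ for $e_1,f_1,K_1$. Lemma 2(b) gives
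$$[\mathbf A_N,f]=K^{-1}\mathbf C_N,\qquad[\mathbf B_N,f]=K^{-1}\mathbf D_N-\mathbf A_NK,$$
$$[\mathbf C_N,f]=0,\qquad[\mathbf D_N,f]=-\mathbf C_NK.$$
Set
$$X=\mathbf B_N-q^{-1}e\mathbf A_N+q\mathbf A_Ne,\qquad Y=\mathbf D_N-\mathbf A_N-q[e,\mathbf C_N].$$
These four relations give $[X,f]=K^{-1}Y$ and $[Y,f]=0$.

By Lemma 1, $Y$ is a $U_q\mathfrak{sl}_2$-endomorphism of $V$. For every such endomorphism $Z$, we have $\operatorname{tr}(K^{-1}YZ)=\operatorname{tr}[XZ,f]=0$. This trace form is nondegenerate, because $V$ is semisimple and $\operatorname{tr}K^{-1}\ne0$ on each irreducible. So $Y=0$, and then $X=0$ by Lemma 1.

Lemma 2(b) also gives $[\mathbf A_{N+1},f_0]K=-\mathbf B_N$. Thus
$$[\mathbf A_{N+1},f_0]K=q\mathbf A_Ne-q^{-1}e\mathbf A_N.\tag{6}$$

The string $(01)^N$ is, up to normalization, the $p^2$-string of length $N$ in $\mathcal E_1$. The products defining the normalizations telescope. In $\mathcal E_2$,
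$$\rho_{2N}=\zeta(p^{-2N}/q_2),\qquad \rho_{2N-1}=1/\zeta(p^{2-2N}),$$
and the $N$th constant for $\mathcal E_1$ is $\rho_{2N-1}\rho_{2N}/\rho_2$. Hence $\sum_N\mathbf A_Nt^N$ is diagonal, with eigenvalues $G_\lambda(ct)$ for a fixed $c\neq0$.

Take the $(\mu,\lambda)$ entry of (6), and put $y=(f_0K)_{\mu\lambda}/e_{\mu\lambda}$. The case $N=0$ shows that $y\ne0$. Summing over $N$ gives
$$\frac{G_\mu(ct)}{G_\lambda(ct)}=\frac{y-q^{-1}t}{y-qt}.$$
Lemma 3, with parameter $p^2$, gives the claim. ∎

### 5.3. The highest weights

**Proposition 5.** *Each Gelfand–Zeitlin vector $|\lambda\rangle\in V$ is a highest weight vector for $\mathcal E_{1,m}$, with the highest weight of $W_m(\lambda)$.*

*Proof.* **Step 1: only two rows matter.** Let $\mathsf F^{[j]}=\{F_1(x_1)\cdots F_j(x_j)\}$. The $\omega$-image of Lemma 2(b) gives
$$\operatorname{res}_{w=x_j/C}\mathsf F^{[j]}E_j(w)=K_j^-(x_j/C)\,\mathsf F^{[j-1]},$$
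with an extra factor $1/(q-q^{-1})$ when $j=1$. Put $a_m^-(z)=a^-(z)\prod_{j=m+1}^{n-1}K_j^-(x_j/C)$. Applying the residue formula repeatedly, and using (4), gives
$$\begin{aligned}\{E_0(z)E_{n-1}(q_3^{-1}z)\cdots E_{m+1}(q_3^{m+1-n}z)\}&=qu^{-1}a_m^-\,\mathsf F^{[m]}a^+\qquad(m\ge1),\\ R_0(z)&=\frac{qu^{-1}}{q-q^{-1}}\,a_0^-a^+.\end{aligned}\tag{7}$$
The constant terms of $a_m^-$ and $a^+$ are $\mathsf t\,q^{-\varepsilon_m}$ and $q^{-\varepsilon_0}$, where $\mathsf t=q^{\sum\varepsilon_i}$.

Thus $\mathsf E_m$, and by symmetry $\mathsf F_m$, involves only Cartan generators and the currents with indices $1,\dots,m$. By PBW, degree zero elements of $\mathcal E_{1,m}$ preserve the span of the patterns with fixed rows $m,\dots,n-1$. By Lemmas 2(a) and 1, they commute with $U_q\mathfrak{gl}_m$. The branching is multiplicity free, so they are diagonal. Hence $|\lambda\rangle$ is a highest weight vector.

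To compute $\tilde u^N\mathsf E_m(z_1)\cdots\mathsf E_m(z_N)$ between vectors of $V$, move each $a^+$ to the right and each $a_m^-$ to the left. There they act by their constant terms. In terms of the currents $E_j(q_3^jw),F_j(q_3^jw)$ with $1\le j\le m$, the result does not involve $n$:

- The relations among these currents involve only $q$ and $C$.
- The exchange factors of $a^+(z)$ with $E_1(q_3w)$ and of $E_m(q_3^mw)$ with $a_m^-(z)$ are $\zeta(w/(q_2z))$ and $\zeta(z/(q_2C^2w))$. The other $E$-exchanges are trivial. Those for the $F$'s follow by the rule preceding (3).
- The factor between $a^+$ and $a_m^-$ is then fixed by (7), since $a^+(z)$ commutes with $E_2,\dots,E_{n-1}$ and passes $E_0(w)$ with factor $\zeta(w/z)^{-1}$.
- The scalars cancel, since $\tilde u\,(-q)^{-n}qu^{-1}\mathsf t=1$.

By Lemma 3, for fixed $q$ and $C$, **the number $\tilde u^r\pi_r$ depends only on rows $m-1$ and $m$, and not on $n$**. Each $\tilde u\,\mathsf E_m$ carries the factor $q^{-\varepsilon_0-\varepsilon_m}$. So **adding 1 to every entry multiplies $\tilde u^r\pi_r$ by $q_2^{-r}$**.

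**Step 2: the first coefficient.** Let $T_m$ be the zero mode of $R_m$ on $V$. Define diagonal operators $\theta_m,\sigma_m$ and constants $\beta_m$ by
$$T_m=\frac{q\,\mathsf t\,(-q)^{-m}}{u(q-q^{-1})}\,\theta_m,\qquad \sigma_m=\sum_{l=0}^mq_2^{\,l-\lambda_{l,m}},\qquad\beta_m=\frac{q_2-1}{q_{3,m}^{-1}-1},$$
with $\sigma_{-1}=0$. By (F4) and (2), $\tilde u\pi_1=(q_{3,m}^{-1}-1)\theta_m$. The required value of $\pi_1$ is therefore equivalent to
$$\theta_m=\sigma_m+(\beta_m-1)\sigma_{m-1}.\tag{8}$$
For $m=0$ this follows from (7). We proceed by induction.

In $\mathcal E_2^{(m)}$, let $\tilde e$ be the zero mode of $E_0$. The two strings with word $01$ are $R_m$ and $\zeta(q_{1,m-1})R_{m-1}$. The last factor comes from exchanging $E_{m-1}$ and $E_m$, or from the definition of $R_0$ when $m=1$. Lemma 2(b) gives
$$[T_m,f_m]=\zeta(q_{3,m})K_m^{-1}\tilde e,\qquad[T_{m-1},f_m]=K_m^{-1}\tilde e.\tag{9}$$
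Between vectors of $V$, the product $E_0(z)E_1(w)$ in $\mathcal E_2^{(m)}$ equals $\tilde ee_m$ at $w=0$ and $q^2e_m\tilde e$ at $w=\infty$. Its residues are the two strings. Partial fractions give
$$T_m+\zeta(q_{1,m-1})T_{m-1}=\tilde ee_m-q^2e_m\tilde e.\tag{10}$$
The constants satisfy $q\zeta(q_{3,m})=1-\beta_m$ and $q\zeta(q_{1,m-1})=q_2+\beta_m=\beta_m/\beta_{m-1}$.

By (9) and induction, the difference of the two sides of (8) commutes with $f_m$. It also commutes with $f_1,\dots,f_{m-1}$. So it suffices to check (8) on a pattern $v$ that is highest for $U_q\mathfrak{gl}_{m+1}$.

Put $y_l=q_2^{\,l-\lambda_{l,m}}$ and $k=\lambda_{m-1,m}-\lambda_{m,m}$. On $v$ we have $\sigma_j=y_0+\dots+y_j$ for $j\le m$. By interlacing, $f_m$ can lower only the last entry of row $m-1$. Hence $[\theta_{m-1},f_m]v=(q_2-1)y_{m-1}f_mv$. Now (9) and (10) give, on $v$,
$$\theta_m-\frac{\beta_m}{\beta_{m-1}}\theta_{m-1}=q^{k+1}[k](q_2-1)y_{m-1}=y_m-q_2y_{m-1}.$$
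Substituting $\theta_{m-1}=y_{m-1}+\beta_{m-1}\sigma_{m-2}$ gives $\theta_m=y_m+\beta_m\sigma_{m-1}$, which is (8).

**Step 3: all coefficients.** Let $\Delta_r$ be $\tilde u^r\pi_r$ minus its value for $W_m(\lambda)$. By Step 1, it is a function of two rows, and we may increase $n$ at fixed $q,C$ so that $n\ge m+2$.

Raise one entry of row $m-1$ or row $m$, preserving interlacing. Both pairs of rows can be completed by the same other rows: copy the larger row $m$ upwards and the smaller row $m-1$ downwards. By (F2), Lemma 4 applies. For row $m-1$ we use $\mathcal E_2^{(m)}$ and $p^2=q_{1,m}$. For row $m$ we use $\mathcal E_2^{(m+1)}$ and $p^2=q_{3,m}$.

In $W_m(\lambda)$, the same move multiplies one Fock parameter by $q_2$. This also changes $\pi_r$ by an expression $(1-p^{2r})(q_2^{-r}-1)x^r$. The two values of $x$ agree by Step 2. So the move does not change $\Delta_r$.

Now raise the entries of the chain $\lambda_{0,m}\ge\lambda_{0,m-1}\ge\lambda_{1,m}\ge\cdots$ once each, from left to right. This leaves $\Delta_r$ unchanged. It also adds 1 to every entry, so it multiplies $\Delta_r$ by $q_2^{-r}\ne1$. Hence $\Delta_r=0$. ∎

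### 5.4. Generic patterns and the decomposition

By (F1), a degree zero element of $\widetilde U$ acts on the top of every induced module through one fixed element of $U^0$. Its matrix entries $|\lambda\rangle\to|\lambda+\nu\rangle$ are rational functions of the $q^{\lambda_{l,j}}$. Integer patterns far from the walls of the interlacing cone are Zariski dense in these variables. So Proposition 5 also holds in $M=\widehat{\mathrm{GZ}}_{\lambda^0}(u)$. By (F4), $\mathcal A|\lambda\rangle$ has irreducible quotient $W(\lambda)$.

Fix $k\ge0$. Since $\sum_m(2m+1)=n^2$, we have
$$\ell:=\dim W(\lambda)_{-k}=\dim\mathfrak n^-_{-k}.$$
The space $M_{-k}\cong\mathrm{GZ}_{\lambda^0}^{\oplus\ell}$ is infinite-dimensional, so we count over a ring of difference operators.

By irreducibility of $W(\lambda)$, we can choose $X_1,\dots,X_\ell\in\mathcal A_{-k}$ and $Y_1,\dots,Y_\ell\in\mathcal A_k$ such that
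$$Y_iX_j|\lambda\rangle=\Gamma_{ij}(\lambda)|\lambda\rangle$$
and the rational function $\det\Gamma$ is not identically zero. For generic $\lambda^0$ it is nonzero at every integer shift. Define
$$\Phi:\mathrm{GZ}_{\lambda^0}^{\oplus\ell}\to M_{-k},\quad (v_j)\mapsto\sum_jX_jv_j,\qquad\quad \Phi':M_{-k}\to\mathrm{GZ}_{\lambda^0}^{\oplus\ell},\quad w\mapsto(Y_iw).$$

By (F1), both maps are $\ell\times\ell$ matrices over $U^0$. By (F2), they give matrices over the ring $\mathbb C(q^{\lambda_{l,j}})\rtimes\mathbb Z^{n(n-1)/2}$, and $\Gamma^{-1}\Phi'\Phi=1$. This ring is an iterated skew Laurent extension of a field, hence Noetherian. A one-sided inverse of a square matrix over a Noetherian ring is two-sided, so $\Phi\Gamma^{-1}\Phi'=1$ as well. Thus $\Phi$ and $\Phi'$ are bijective.

Finally, $\Phi'$ maps $\mathcal A_{-k}|\lambda\rangle$ onto $(\mathbb C|\lambda\rangle)^{\oplus\ell}$. Therefore $M_{-k}=\bigoplus_\lambda\mathcal A_{-k}|\lambda\rangle$, and each summand has dimension $\ell$. This holds for every $k$, so each surjection $\mathcal A|\lambda\rangle\to W(\lambda)$ is an isomorphism. Theorem B follows. ∎
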